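\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\BMOA}{\mathbf{BMOA}}
\newcommand{\BMO}{\mathbf{BMO}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{cor}{Corollary}

\begin{document}
\title{\textbf{Generalized Ces\`aro operators: a direct proof of spectral stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Limani and Malman proved that, on the Hardy spaces and the standard weighted Bergman spaces, adding a quasi-nilpotent generalized Ces\`aro operator $T_h$ to a bounded one $T_g$ does not change the spectrum. Their proof rests on descriptions of the resolvent set by Muckenhoupt and B\'ekoll\'e-Bonami weights. We give a proof, for all $0<p<\infty$, which uses neither these descriptions nor the theory of such weights. For the Hardy spaces it is an application of the maximum principle in a strip, and for the Bergman spaces it consists of two integrations along radii. We also show that a non-trivial spectrum is a union of disks with the origin on their boundaries, and we recover the characterization of quasi-nilpotent $T_g$ on the Hardy spaces.
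\end{abstract}

\section{Introduction}

An analytic function $g$ in the unit disk $\D$ induces the generalized Ces\`aro operator
$$T_gf(z) = \int_0^z f(\z)g'(\z)\,d\z, \quad z \in \D.$$
Throughout, $0<p<\infty$, and $X$ is either the Hardy space $H^p$ or the weighted Bergman space $L^{p,\alpha}_a$, $\alpha>-1$. We write $\|f\|^p = \int |f|^p\,d\mu$ for $f\in X$, and we attach an exponent $\gamma$ to the measure $\mu$:
$$d\mu = dm,\ \ \gamma = 1 \quad \text{for } H^p, \qquad d\mu = (1-|z|^2)^\alpha dA,\ \ \gamma=\alpha+2 \quad \text{for } L^{p,\alpha}_a.$$
Here $m$ is normalized length on the unit circle $\T$, and $A$ is normalized area. The operator $T_g$ is bounded on $H^p$ exactly when $g \in \BMOA$, and on $L^{p,\alpha}_a$ exactly when $g$ is in the Bloch space $\B$ (see \cite{AS, ACi, ACo}). Since $T_g$ depends only on $g'$, we assume that all symbols vanish at the origin, and we denote by $\Sym$ the space of such symbols for which $T_g$ is bounded on $X$. On $\Sym$, the quantity $\|T_g\|$ is comparable to the norm of $g$ in $\BMOA$ or $\B$, respectively.

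The aim of this note is to give a simple proof of the spectral stability theorem of Limani and Malman \cite{LM}.

On the space of all analytic functions in $\D$, the operator $I-T_g$ has the inverse
\begin{equation}\label{resolvent}
R_gf(z) = e^{g(z)}\Big(f(0) + \int_0^z e^{-g(\z)}f'(\z)\,d\z\Big),
\end{equation}
as one sees by differentiation. We set
$$\Omega = \{g \in \Sym : R_g \text{ is bounded on } X\}.$$
A number $\lambda \neq 0$ lies in the resolvent set $\rho(T_g|X)$ if and only if $g/\lambda \in \Omega$. The origin is always in the spectrum $\sigma(T_g|X)$, because $T_gf(0)=0$. The Neumann series, which is available also for $p<1$, shows that $\Omega$ is an open subset of $\Sym$, and clearly $0\in\Omega$.

The set $\Omega$ has been described in terms of the weight $|e^{g}|^p$. For $H^p$, Aleman and Pel\'aez \cite{AP} reached the Muckenhoupt condition $\A_\infty$ by determining the weights that admit square function estimates. For $L^{p,\alpha}_a$, Aleman and Constantin \cite{ACo} gave a description based on weighted Littlewood-Paley estimates and Bergman projections. Aleman, Pott and Reguera \cite{APR} brought it to the form of a $B_\infty$-condition by developing the theory of that class, and Pel\'aez and R\"atty\"a \cite{PR} extended it to more general Bergman spaces. The proof in \cite{LM} applies H\"older's inequality to these conditions. That step is short, and the difficulty lies in \cite{AP, ACo, APR}.

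We use none of these descriptions. Apart from the boundedness criteria above and the duality $(H^1)^* = \BMOA$, our proof of the stability theorem needs three textbook estimates (see \cite{Ga, HKZ}). The first is the Hardy-Littlewood maximal theorem
\begin{equation}\label{maximal}
\int (f^*)^p\,d\mu \lesssim \|f\|^p, \qquad f^*(z) = \sup_{0\le t<1}|f(tz)|,
\end{equation}
where the Bergman case follows from the Hardy case by integration in polar coordinates. The second is
\begin{equation}\label{kernel}
\int |1-\conj{a}z|^{-s}\,d\mu(z) \lesssim (1-|a|)^{\gamma-s}, \qquad a \in \D,\ s>\gamma.
\end{equation}
The third expresses that every $g \in \Sym\subset\B$ is Lipschitz in the hyperbolic metric: there is $k=k(g)\geq 0$ such that
\begin{equation}\label{bloch}
|e^{g(z)-g(a)}| \lesssim \bigg(\frac{|1-\conj{a}z|^2}{(1-|a|)(1-|z|)}\bigg)^{k}, \qquad a,z \in \D.
\end{equation}

Section~\ref{results} contains the statements and an account of the ideas taken from earlier work. Section~\ref{proofs} contains the proofs.

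\section{Main results}\label{results}

The theorem that we set out to prove is \cite[Theorem A]{LM}. An earlier version, for growth spaces, is due to Malman \cite{Ma}.

\begin{thmletter}\label{stability}
Let $X = H^p$ or $X = L^{p,\alpha}_a$, where $0<p<\infty$ and $\alpha>-1$. If $T_g$ and $T_h$ are bounded on $X$ and $\sigma(T_h|X) = \{0\}$, then
$$\sigma(T_{g+h}|X) = \sigma(T_g|X).$$
\end{thmletter}

What the argument in \cite{LM} extracts from the weight conditions is, in effect, the following property.

\begin{thmletter}\label{convexity}
The set $\Omega$ is convex.
\end{thmletter}

Our contribution is a direct proof of Theorem~\ref{convexity}. For the Hardy spaces we do not describe $\Omega$ at all. We use that $\Omega$ is invariant under addition of symbols with bounded real part, and that these symbols span $\Sym$ over $\C$. The invariance comes from identity \eqref{conjugation} below. This identity is used for bounded symbols in the proof of \cite[Theorem B]{LM}, a proof credited there to a suggestion of Aleman. The remaining step is Stein's method of interpolating an analytic family of operators \cite{St}. The role of $\BMO$ in the interpolation of weighted Hardy spaces goes back to Cwikel, McCarthy and Wolff \cite{CMW}.

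For the Bergman spaces we show that $g\in\Omega$ if and only if
\begin{equation}\label{test}
\sup_{a\in\D}\ \frac{1}{(1-|a|)^{\gamma}}\int_{S(a)} |e^{g-g(a)}|^p\,d\mu < \infty,
\end{equation}
where $S(a) = \{z \in \conj{\D} : |1-\conj{a}z| \leq 9(1-|a|)\}$. This is a variant of a known criterion (compare \cite[Corollaries 4.4 and 4.6]{APR}), and comparisons between the mass of a Carleson box and that of its top appear in \cite{APR, PR}. Here each implication is obtained by integrating along radii and absorbing a small term, in the same way for all $p$.

Convexity also gives information about the shape of the spectrum.

\begin{cor}
If $T_g$ is bounded on $X$ and $0\neq\lambda \in \sigma(T_g|X)$, then $\sigma(T_g|X)$ contains a closed disk whose boundary passes through $0$ and $\lambda$.
\end{cor}

Such disks were noticed in examples in \cite{LM}. For $0<r<1$ the point $r\lambda$ is interior to the disk, so the spectrum contains the sector spanned by the origin and a small circular arc centered at $r\lambda$. This is \cite[Theorem D]{LM}.

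Finally, our proof that \eqref{test} is necessary works for $H^p$ as well, and this leads to the description of quasi-nilpotency in \cite[Theorem C]{LM}.

\begin{thmletter}\label{closure}
For $g \in \BMOA$ and $0<p<\infty$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma(T_g|H^p)$ meets the real and imaginary axes only at the origin,
\item $g$ belongs to the closure of $H^\infty$ in $\BMOA$,
\item $\sigma(T_g|H^p) = \{0\}$.
\end{enumerate}
\end{thmletter}

The new point in our proof of Theorem~\ref{closure} is again that \cite{AP} is not needed. In place of the Garnett-Jones distance formula, which is quoted in \cite{LM}, we include a short known argument due to Coifman, Jones and Rubio de Francia \cite{CJR}. This is the only place where Muckenhoupt weights enter, and the other results do not depend on it.

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{stability}, given Theorem~\ref{convexity}]
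Let $\lambda \in \rho(T_g|X)$. Since $\Omega$ is open, $g/(\theta\lambda) \in \Omega$ for some $\theta\in(0,1)$ close to $1$. By hypothesis, every scalar multiple of $h$ lies in $\Omega$. Hence
$$\frac{g+h}{\lambda} = \theta\,\frac{g}{\theta\lambda} + (1-\theta)\,\frac{h}{(1-\theta)\lambda} \in \Omega,$$
that is, $\lambda \in \rho(T_{g+h}|X)$. The same argument applied to $g+h$ and $-h$ gives the opposite inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convexity} for $X=H^p$]
Let $g,u \in \Sym$. The function $(I+T_u)(e^{-u}f)$ has derivative $e^{-u}f'$ and takes the value $f(0)$ at the origin, so \eqref{resolvent} gives
\begin{equation}\label{conjugation}
R_{g+u}f = e^{u}R_g(I+T_u)(e^{-u}f).
\end{equation}
Consequently, if $g \in \Omega$ and $\Re u$ is bounded, then $g+u \in \Omega$ and
\begin{equation}\label{shift}
\|R_{g+u}\| \leq C_p\, e^{2\|\Re u\|_\infty}(1+\|T_u\|)\,\|R_g\|.
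\end{equation}

Now let $g_0,g_1 \in \Omega$ and $0<\theta<1$. By duality and the Hahn-Banach theorem, $g_1-g_0$ is the Cauchy integral of a bounded function on $\T$. The Cauchy integral of a bounded real function has bounded real part. Therefore
$$g_1-g_0 = u+v, \quad \text{where } u,v \in \Sym \text{ and } \Re u,\ \Im v \text{ are bounded.}$$
For real $t$ we apply \eqref{shift} to $g_0+itv$ and to $g_0+(1+it)v = g_1+(itv-u)$, and obtain
\begin{equation}\label{edges}
\|R_{g_0+sv}\| \leq Ce^{C|\Im s|} \quad \text{if } \Re s = 0 \text{ or } \Re s = 1.
\end{equation}
Fix $f \in H^p$ and $0<r<1$, and put
$$\Phi(s) = \int_\T \big|e^{s^2}R_{g_0+sv}f(r\z)\big|^p\,dm(\z), \quad s\in\C.$$
By \eqref{resolvent}, $R_{g_0+sv}f(r\z)$ is an entire function of $s$ of exponential type, uniformly in $\z$. Since $|e^{s^2}| \le e^{1-(\Im s)^2}$ in the strip $0\le \Re s\le 1$, the continuous subharmonic function $\Phi$ tends to zero at infinity in this strip. On its boundary, \eqref{edges} gives $\Phi \leq C\|f\|^p$, with $C$ independent of $f$ and $r$. By the maximum principle, $\Phi(\theta) \le C\|f\|^p$. Letting $r \to 1$, we find that $g_0+\theta v \in \Omega$. As $\Re u$ is bounded, it follows that $(1-\theta)g_0+\theta g_1 = g_0+\theta v+\theta u \in \Omega$.
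\end{proof}

For the Bergman spaces we need two lemmas.

\begin{lemma}\label{necessity}
Let $X=H^p$ or $X = L^{p,\alpha}_a$. Then every $g \in \Omega$ satisfies \eqref{test}.
\end{lemma}

\begin{proof}
Take $k$ from \eqref{bloch} and fix $n>\gamma/p$. For $a \in \D$, put $\delta = 1-|a|$ and
$$f(z) = \delta^{k}e^{g(z)-g(a)}(1-\conj{a}z)^{-k-n}.$$
Then $f \in X$, because $e^g = R_g1 \in X$. All constants below are independent of $a$. By \eqref{bloch},
\begin{equation}\label{pointwise}
|f(z)| \lesssim \Big(\frac{|1-\conj{a}z|}{1-|z|}\Big)^k|1-\conj{a}z|^{-n}.
\end{equation}
Since $f'-g'f = (k+n)\conj{a}f/(1-\conj{a}z)$, we have
$$|(I-T_g)f(z)| \leq |f(0)| + (k+n)\int_0^1 \frac{|f(tz)|}{|1-t\conj{a}z|}\,dt, \quad z \in \D.$$
Write $q = |1-\conj{a}z|$, and note that $|f(0)| \lesssim 1 \lesssim q^{-n}$ and
$$\tfrac13(q+1-t) \le |1-t\conj{a}z| \leq q+1-t.$$
Let $0<\eps<1/2$. The part of the integral where $1-t \leq \eps q$ is at most $3\eps f^*(z)$. On the remaining part we have $|1-t\conj{a}z| \leq (1+1/\eps)(1-|tz|)$. By \eqref{pointwise} the integrand there is at most $C_\eps(q+1-t)^{-n-1}$, so this part is at most $C_\eps q^{-n}$. Thus
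$$|(I-T_g)f(z)| \leq C\eps f^*(z) + C_\eps|1-\conj{a}z|^{-n},$$
with $C$ independent of $\eps$. In the Hardy case the inequality passes to radial limits. The boundedness of $R_g$, together with \eqref{maximal} and \eqref{kernel}, now yields
$$\|f\|^p \leq \|R_g\|^p\,\|(I-T_g)f\|^p \leq C\eps^p\|f\|^p + C_\eps\delta^{\gamma-np}.$$
Choosing $\eps$ small, we get $\|f\|^p \lesssim \delta^{\gamma-np}$. This proves \eqref{test}, since $|f| \gtrsim \delta^{-n}|e^{g-g(a)}|$ on $S(a)$.
\end{proof}

\begin{lemma}\label{sufficiency}
Let $X = L^{p,\alpha}_a$. If $g \in \Sym$ satisfies \eqref{test}, then $g \in \Omega$.
\end{lemma}

\begin{proof}
Given $f \in X$, put $F = e^{-g}R_gf$ and $d\nu = |e^g|^p d\mu$. Then $F(0)=f(0)$ and $F' = e^{-g}f'$, and we must show that $\int_\D |F|^p\,d\nu \lesssim \|f\|^p$.

We tile $\D$ by the dyadic boxes
$$Q = \{re^{2\pi i t} : 1-\delta \leq r \leq 1-\delta/2,\ \ l\delta \leq t \leq (l+1)\delta\},$$
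where $\delta = 2^{-j}$, $j\geq 0$ and $0 \leq l<2^j$. Let $\widehat Q$ be the Carleson box obtained by allowing $1-\delta \leq r<1$, and let $Q^*$ be the $\delta/4$-neighbourhood of $Q$. The sets $Q^*$ have bounded overlap. Any two points of $Q$ are joined in $Q$ by a path of length at most $7\delta$. As $g \in \B$, it follows that $\nu(Q) \simeq \delta^\gamma|e^{g(z)}|^p$ for all $z \in Q$. The corner $a = (1-\delta)e^{2\pi i l\delta}$ of $Q$ satisfies $\widehat Q \subset S(a)$, so \eqref{test} provides a constant $K$ such that
$$\nu(\widehat Q) \leq K\nu(Q) \quad \text{for every } Q.$$
In particular, $\nu(\D)<\infty$.

We have $\max_Q|F| \leq \min_Q|F| + 7\delta\max_Q|F'|$. Moreover, there is $C=C(p,K)$ such that $(x+y)^p \leq (1+\frac{1}{2K})x^p + Cy^p$ for all $x,y\geq0$. Hence
$$\osc_Q |F|^p := \max_Q|F|^p-\min_Q|F|^p \leq \frac{1}{2K}\min_Q|F|^p + C\delta^p\max_Q|F'|^p,$$
and therefore
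\begin{equation}\label{box}
\begin{aligned}
\nu(\widehat Q)\osc_Q|F|^p &\leq \frac12\int_Q|F|^p\,d\nu + C\delta^{\gamma+p}\max_Q|f'|^p\\
&\leq \frac12\int_Q|F|^p\,d\nu + C\int_{Q^*}|f|^p\,d\mu.
\end{aligned}
\end{equation}
The last step uses Cauchy's estimate and the subharmonicity of $|f|^p$.

Let $D_N = \{z: |z|\leq 1-2^{-N}\}$. For $z \in D_N$, the segment $[0,z]$ splits into pieces lying in distinct boxes $Q \subset D_N$, each of which has $z \in \widehat Q$. Thus
$$|F(z)|^p \leq |f(0)|^p + \sum_{Q \subset D_N}\mathbf{1}_{\widehat Q}(z)\osc_Q|F|^p.$$
Integrating over $D_N$ and using \eqref{box}, we arrive at
$$\int_{D_N}|F|^p\,d\nu \leq \nu(\D)|f(0)|^p + \frac12\int_{D_N}|F|^p\,d\nu + C\|f\|^p.$$
The integral over $D_N$ is finite, and so it is at most $C\|f\|^p$ with $C$ independent of $N$. It remains to let $N \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convexity} for $X = L^{p,\alpha}_a$]
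By the two lemmas, $\Omega$ is the set of $g\in\Sym$ for which the supremum in \eqref{test} is finite. This supremum is a convex function of $g$, because the exponential function is convex.
\end{proof}

The proof of Theorem~\ref{stability} is now complete, and we turn to the two further results.

\begin{proof}[Proof of the Corollary]
The set $U = \{s \in \C : sg \in \Omega\}$ is open and convex, and it contains $0$ but not $1/\lambda$. Hence there is $c \in \C$ such that $\Re(cs)<1 = \Re(c/\lambda)$ for all $s\in U$. Every $z \neq 0$ with $\Re(c/z)\geq 1$ then belongs to the spectrum. Together with the origin, these points form the disk $|z-c/2|\leq|c|/2$, which has $0$ and $\lambda$ on its boundary.
\end{proof}

The last proof uses two classical facts about the Hardy-Littlewood maximal operator $M$ on $\T$. By Muckenhoupt's theorem \cite[Chapter VI]{Ga}, $M$ is bounded on $L^2(W\,dm)$ whenever $W \in \A_2$, that is, whenever $\int_J W\,dm\int_J W^{-1}\,dm \lesssim m(J)^2$ for all arcs $J$. By a theorem of Coifman and Rochberg \cite{CR}, there is an absolute constant $C_0$ such that $\|\log Mf\|_* \leq C_0$ for all non-zero $f \in L^1(\T)$. Here $\|\cdot\|_*$ denotes the $\BMO$-seminorm.

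\begin{proof}[Proof of Theorem~\ref{closure}]
If (ii) holds and $\lambda\neq0$, then $g/\lambda$ is the sum of a bounded symbol and a symbol so small that it lies in $\Omega$. So $g/\lambda \in \Omega$ by \eqref{conjugation}, as in \cite{LM}. This gives (iii), which trivially implies (i).

Assume (i), and let $\phi$ be either $\Re g$ or $\Im g$. An arc $J$ with midpoint $\z_J$ is contained in $S(a)$ for $a = (1-m(J))\z_J$. Lemma~\ref{necessity} therefore gives
$$\int_J e^{t\phi}\,dm \leq C_t\,m(J)\,e^{t\phi(a)} \quad \text{for every real } t.$$
Multiplying the inequalities for $t$ and $-t$, we see that $e^{t\phi} \in \A_2$ for all real $t$.

Fix $t>0$ and put $w = e^{t\phi}$. Since $w^{\pm2} \in \A_2$, the sublinear operator $Lf = w^{-1}M(wf)+wM(w^{-1}f)$ is bounded on $L^2(\T)$. The function $\psi = \sum_{j\geq0}(2\|L\|)^{-j}L^j1$ belongs to $L^2(\T)$ and satisfies $\psi\geq1$ and $L\psi \leq 2\|L\|\psi$. Thus $w^{\pm1}\psi \leq M(w^{\pm1}\psi) \leq 2\|L\|w^{\pm1}\psi$ almost everywhere, and
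$$2t\phi - \log M(w\psi) + \log M(w^{-1}\psi) \in L^\infty.$$
The $\BMO$-distance from $\phi$ to $L^\infty$ is therefore at most $C_0/t$. As $t$ is arbitrary, the distance is zero.

Given $\eps>0$, we can now write $g = b+\beta$ on $\T$, with $b \in L^\infty$ and $\|\beta\|_*<\eps$. We finish as in \cite[Lemma 3.1]{LM}, a result attributed there to Sarason. By the duality theorem \cite[Chapter VI]{Ga}, $\beta = \varphi_1+\widetilde{\varphi}_2+\text{const}$, where $\|\varphi_j\|_\infty \lesssim \eps$ and the tilde denotes harmonic conjugation. For $\varphi = \varphi_1+i\varphi_2$ we have $\beta-\varphi \in H^2$. Hence $b+\varphi = g-(\beta-\varphi)$ belongs to $H^2\cap L^\infty=H^\infty$, and $\|g-(b+\varphi)\|_* \lesssim \eps$. Since $H^\infty$ contains the constants, (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACi} A.~Aleman and J.~A.~Cima, \emph{An integral operator on $H^p$ and Hardy's inequality}, J. Anal. Math. 85 (2001), 157--176.

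\bibitem{ACo} A.~Aleman and O.~Constantin, \emph{Spectra of integration operators on weighted Bergman spaces}, J. Anal. Math. 109 (2009), 199--231.

\bibitem{AP} A.~Aleman and J.~\'A.~Pel\'aez, \emph{Spectra of integration operators and weighted square functions}, Indiana Univ. Math. J. 61 (2012), 775--793.

\bibitem{APR} A.~Aleman, S.~Pott and M.~C.~Reguera, \emph{Characterizations of a limiting class $B_\infty$ of B\'ekoll\'e-Bonami weights}, Rev. Mat. Iberoam. 35 (2019). Numbering as in arXiv:1705.10825.

\bibitem{AS} A.~Aleman and A.~G.~Siskakis, \emph{An integral operator on $H^p$}, Complex Variables Theory Appl. 28 (1995), 149--158.

\bibitem{CJR} R.~R.~Coifman, P.~W.~Jones and J.~L.~Rubio de Francia, \emph{Constructive decomposition of BMO functions and factorization of $A_p$ weights}, Proc. Amer. Math. Soc. 87 (1983), 675--676.

\bibitem{CR} R.~R.~Coifman and R.~Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

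\bibitem{CMW} M.~Cwikel, J.~E.~McCarthy and T.~H.~Wolff, \emph{Interpolation between weighted Hardy spaces}, Proc. Amer. Math. Soc. 116 (1992), 381--388.

\bibitem{Ga} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{HKZ} H.~Hedenmalm, B.~Korenblum and K.~Zhu, \emph{Theory of Bergman Spaces}, Springer, New York, 2000.

\bibitem{LM} A.~Limani and B.~Malman, \emph{Generalized Ces\`aro operators: geometry of spectra and quasi-nilpotency}, arXiv:1905.03609 (2019).

\bibitem{Ma} B.~Malman, \emph{Spectra of generalized Ces\`aro operators acting on growth spaces}, Integral Equations Operator Theory 90 (2018).

\bibitem{PR} J.~\'A.~Pel\'aez and J.~R\"atty\"a, \emph{Weighted norm inequalities for derivatives on Bergman spaces}, arXiv:2107.13829 (2021).

\bibitem{St} E.~M.~Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. 83 (1956), 482--492.

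\end{thebibliography}

\end{document}
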